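\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\fL}{\mathfrak L}
\newcommand{\tL}{\widetilde{\mathfrak L}}
\newcommand{\cL}{\mathcal L}
\newcommand{\F}{\mathbb F}

\title{Hopf invariants, Goodwillie layers and the exponent problem for the mod 2 Moore space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hopf invariants of Whitehead products are used to decompose the Goodwillie layers of the mod $2$ Moore space over complex bordism, in the manner of Cohen, Moore and Neisendorfer. As an application, for every chromatic height $h$, a single power of $2$ is shown to annihilate the $E(h)$--localizations of all the layers at once.
\end{abstract}

\maketitle

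\section{Introduction}

The Moore spaces $P^n(q)=S^{n-1}\cup_q e^n$ are the basic test case for exponent problems in unstable homotopy theory. For odd $p$, the work of Cohen, Moore and Neisendorfer \cite{CMN,N} shows that $p^{r+1}$ annihilates $\pi_*(P^n(p^r))$. Theriault \cite{Th} found exponents for $P^n(2^r)$ when $r\ge2$. These arguments rest on the splitting of a smash product of two Moore spaces into a wedge of Moore spaces.

For $P^n(2)$ the Hopf map $\eta$ obstructs this splitting, and no exponent is known. Barratt's conjecture predicts the exponent $8$, and elements of order $8$ do occur \cite{CW}. Grbi\'c and Wu \cite{GW} showed that the $8$-th power map vanishes on the fourth stage of the James filtration. Their general estimate, like Barratt's \cite{Ba}, loses a factor of $2$ whenever the length of words doubles. The problem is to find a bound which does not depend on the length.

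We obtain such a bound, at each chromatic height, for the stable pieces from which the homotopy groups are assembled. Localize all spectra at $2$. The Goodwillie tower \cite{Go} of a simply connected space $Y$ converges to $Y$, and its $k$-th layer is the infinite loop space of the spectrum
\[
D_k(Y)=(\partial_k\wedge Y^{(k)})_{h\Sigma_k}.
\]
Here $\partial_k$ is the $k$-th derivative of the identity functor and $Y^{(k)}$ is the $k$--fold smash power. The index $k$ plays the role of word length. The same formula defines $D_k(Y)$ for a spectrum $Y$.

\begin{thm}\label{main}
For all $h,r\ge1$ there is an integer $c=c(h,r)$ such that $2^c$ annihilates the identity maps of
\[
L_{K(h)}D_k(P^n(2^r))\qquad\text{and}\qquad L_{E(h)}D_k(P^n(2^r))
\]
for every $k\ge1$ and $n\ge3$. The same $c$ serves for every finite spectrum $Y$ such that $MU_*(Y)$ is a finite direct sum of shifted copies of $MU_*/2^i$, $1\le i\le r$.
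\end{thm}

The case of chief interest is $P^n(2)$. There the theorem gives an exponent for the whole $E^1$--term of the $K(h)$--local Goodwillie spectral sequence. It also covers $P^n(2)\wedge C$ for any finite complex $C$ with even cells, such as $\mathbb CP^m$.

The proof starts from the fact that $\eta$ vanishes in complex bordism. Since the layers are spectra, they can be smashed with $MU$, and a decomposition of Cohen--Moore--Neisendorfer type then becomes available also when $r=1$.

\begin{thm}\label{dec}
Let $q=2^r$, $r\ge1$, and $n\ge3$. There are integers $w_\alpha,n_\alpha\ge3$, with finitely many $\alpha$ for each value of $w_\alpha$, and equivalences of $MU$--modules
\[
MU\wedge D_k(P^n(q))\simeq T_k(n)\vee\bigvee_{w_\alpha\mid k}MU\wedge D_{k/w_\alpha}(P^{n_\alpha}(q)).
\]
The module $T_k(n)$ is contractible unless $k$ is a power of $2$. If $k=2^s$, it has a filtration with $s+2$ quotients. After applying $H\F_2\wedge_{MU}-$, these have the same Poincar\'e series as the mod $2$ homology of
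\[
D_{2^s}(S^n)\qquad\text{and}\qquad D_{2^{s-i}}(S^{2^i(n-1)}),\quad 0\le i\le s.
\]
\end{thm}

By the theorem of Arone and Mahowald \cite{AM}, only boundedly many of these quotients are visible at a given height. This is the source of the uniform bound.

Theorem~\ref{main} does not decide whether $\pi_*(P^n(2))$ has an exponent. The constant grows with $h$, and we do not control extensions between different layers. What it shows is that unbounded torsion cannot arise within the layers in any finite range of chromatic heights.

Several ingredients are borrowed. Lemma~\ref{alg} is a form of the Lie algebra calculation of \cite{CMN}, carried out at $2$ by Cohen \cite{Co}. Splitting off factors by James--Hopf maps is the method of Selick and Wu \cite{SW}. The comparison map of Section~\ref{exp} is modelled on the connecting map of the pinch fibration in \cite{CMN}. Brantner and Heuts \cite{BH} studied the periodic Goodwillie tower of Moore spaces, and Burklund and Senger \cite{BS} used the Goodwillie tower to obtain torsion bounds which grow with the degree.

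The paper is organized as follows. Section~\ref{der} transfers Whitehead products and James--Hopf maps to the layers. Section~\ref{lie} contains the algebraic decomposition. Section~\ref{geo} realises it and proves Theorem~\ref{dec}. The application to the exponent problem, Theorem~\ref{main}, is proved in Section~\ref{exp}.

\section{Whitehead products and James--Hopf maps on the layers}\label{der}

\subsubsection*{The functor $L$}
Let $\cL(k)=\Sigma^{-1}\partial_k\wedge S^k$, where $\Sigma_k$ also permutes the coordinates of $S^k$. This is the $k$-th derivative of $X\mapsto\Omega\Sigma X$. It is a finite $\Sigma_k$--spectrum, and non-equivariantly it is a wedge of $(k-1)!$ copies of $S^0$ \cite{Jo,AM}. For an object $V$ of a presentably symmetric monoidal stable $\infty$--category, put
\[
L_k(V)=(\cL(k)\otimes V^{\otimes k})_{h\Sigma_k},\qquad L(V)=\bigoplus_{k\ge1}L_k(V).
\]
In spectra, $L_k(V)=\Sigma^{-1}D_k(\Sigma V)$. The functor $L$ commutes with symmetric monoidal functors which preserve colimits.

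Two known facts will be used. The first is the Hilton--Milnor theorem for layers \cite{AB,BH}:
\begin{equation}\label{HM}
L(A\oplus B)\simeq\bigoplus_g L(g(A,B)).
\end{equation}
Here $g$ runs over a Hall basis of the free Lie algebra on two letters, and $g(A,B)$ is the corresponding tensor product. The equivalence preserves the degrees in $A$ and $B$.

The second is the theorem of Arone and Mahowald \cite{AM}. For $d\ge1$,
\begin{equation}\label{AM}
\begin{gathered}
L_j(S^d)\simeq *\ \text{ unless $j$ is a power of $2$,}\\
K(h)_*L_j(S^d)=0\ \text{ if } j>2^{h+1}.
\end{gathered}
\end{equation}
Moreover $K(h)_*L_j(S^d)$ always has finite rank, since finite groups have finite Morava $K$--theory \cite{Ra1}.

\subsubsection*{The natural maps}
Consider the looped $n$--fold Whitehead product and the $k$-th James--Hopf map,
\[
\Omega W_n\colon\Omega\Sigma X^{(n)}\to\Omega\Sigma X,\qquad H_k\colon\Omega\Sigma X\to\Omega\Sigma X^{(k)}.
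\]
They are natural in $X$, so they induce equivariant maps of derivatives. These give natural transformations
\[
\omega_n\colon L(V^{\otimes n})\to L(V),\qquad \eta_k\colon L(V)\to L(V^{\otimes k}),
\]
which preserve the degree in $V$ and are defined in every category as above.

The group $H_0\cL(k)$ is the bottom homotopy group of the $k$-th cross effect of $\Omega\Sigma$ on spheres. The Hurewicz map identifies it with the module $\Lie(k)$ of multilinear Lie elements in the tensor algebra. Thus on $H_0$ the maps $\omega_n$ and $\eta_k$ are restrictions of the maps which $\Omega W_n$ and $H_k$ induce on tensor algebras. In particular $\omega_n$ is substitution of the left-normed bracket $\beta_n\colon V^{\otimes n}\to V^{\otimes n}$.

Let $\F$ be a field of characteristic $2$, and let $V$ be a graded $\F$--vector space, viewed in the derived category. Since $H\F\wedge\cL(k)$ is discrete, $L(V)$ is the derived free algebra on $V$ over the Lie operad, and $\omega_n$, $\eta_k$ are determined by their effect on $H_0$. Put
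\[
\tL(V)=\bigoplus_k\Lie(k)\otimes_{\Sigma_k}V^{\otimes k}\subseteq H_*L(V).
\]
Its image $\fL(V)$ in the tensor algebra $T(V)$ is the ordinary free Lie algebra, in which $[x,x]=0$. The maps $\omega_n$ and $\eta_k$ act compatibly on $L$, $\tL$ and $\fL$.

\begin{lem}\label{wu}
Over $\F$, and for $n\ge k$, the composite $\eta_k\omega_n\colon L(V^{\otimes n})\to L(V^{\otimes k})$ is a map of Lie algebras which sends $V^{\otimes n}$ into $\tL(V^{\otimes k})$. For $n=k$ it is $L(\beta_n)$.
\end{lem}

\begin{proof}
The derivatives of the source and the target are discrete over $\F$. So it suffices to check the assertion on multilinear Lie elements. There it follows from Wu's theorem that $H_k\circ\Omega W_n$ is a loop map for $n\ge k$ when $X$ is a suspension \cite{Wu}; compare \cite[Section 3]{GW}. For $n=k$ the restriction to the generators is $\beta_n$, because $H_n$ sends an $n$--fold commutator to its leading Magnus term.
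\end{proof}

\section{Decomposition of the free Lie algebra}\label{lie}

In this section a \emph{complex} is an $\F$--vector space bigraded by a weight $w$ and an integer $b$. It is finite dimensional in each weight and has a differential $\delta$ of bidegree $(0,1)$. A \emph{block} is a two-dimensional acyclic complex. Acyclic complexes are direct sums of blocks, and they are both projective and injective. The Krull--Schmidt theorem holds in each weight.

Let $V$ be the block with basis $v$, $u=\delta v$, of bidegrees $(1,0)$ and $(1,1)$. Extend $\delta$ to tensor powers as a derivation. Put
\[
x_j=\mathrm{ad}(v)^{j-1}(u),\qquad \tau_i=x_{2^i}.
\]
Induction on $j$ gives
\begin{equation}\label{dx}
\delta x_j=\sum_{0<a<j}\binom ja x_ax_{j-a}.
\end{equation}
Hence $\delta\tau_i=0$, and $\Theta=\langle v,\tau_0,\tau_1,\dots\rangle$ is a subcomplex of $\fL(V)$.

\begin{lem}\label{alg}
There are blocks $Q_\alpha$ of weights $w_\alpha\ge3$, finitely many of each weight, and an isomorphism of complexes
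\[
\fL(V)\cong\Theta\oplus\bigoplus_\alpha\fL(Q_\alpha).
\]
\end{lem}

\begin{proof}
We use Lazard elimination, $\fL(A\oplus B)=\fL(A)\oplus\fL(T(A)\otimes B)$. It gives $\fL(V)=\F v\oplus\fL(X)$, where $X$ has basis $x_1,x_2,\dots$.

Let $S=\F[t_0,t_1,\dots]$, and let $\pi\colon T(X)\to S$ send $\tau_i$ to $t_i$ and the other $x_j$ to $0$. Since $\binom{2a}a$ is even, \eqref{dx} is a sum of commutators, so $\pi\delta=0$. Therefore $K=\fL(X)\cap\ker\pi$ is an ideal of $\fL(X)$ and a subcomplex, and $\fL(V)=\Theta\oplus K$.

By the Shirshov--Witt theorem, $K$ is a free Lie algebra. Its space of indecomposables $Y=K/[K,K]$ is the relation module
\[
Y=\mathrm{Tor}_1^{T(X)}(S,\F)=\ker(S\otimes X\to S^+),\qquad f\otimes x\mapsto f\,\pi(x),
\]
where $S^+$ is the augmentation ideal.

We claim that $Y$ is acyclic. Adjoin a symbol $x_0$, and on $S\otimes(\F x_0\oplus X)$ set
\[
\delta(f\otimes x_j)=\sum_{2^i\le j}\binom j{2^i}ft_i\otimes x_{j-2^i}.
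\]
By \eqref{dx}, the quotient by $S\otimes x_0$ is the complex $S\otimes X$, and the connecting map is the map displayed above. The coefficient $\binom j{2^i}$ is the $i$-th binary digit of $j$. So the enlarged complex is the Koszul complex on the $t_i$, and its homology is spanned by $1\otimes x_0$. Thus $S\otimes X\to S^+$ is a surjective quasi-isomorphism, which proves the claim.

Being projective, $Y$ lifts to a subcomplex of $K$, which generates $K$ freely. Write $Y=Q\oplus B$, with $Q$ a block of least weight. Then $K=\fL(Q)\oplus\fL(T(Q)\otimes B)$, and $T(Q)\otimes B$ is again acyclic. Repeating this step exhausts each weight after finitely many steps. Finally, $K$ vanishes in weights $1$ and $2$.
\end{proof}

Only the bidegrees of the blocks will be retained. We now choose new embeddings for them, which are split by James--Hopf maps. Fix $m\ge1$, and give an element of bidegree $(w,b)$ the topological degree $w(m+1)-b$.

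\begin{prop}\label{split}
There are maps of complexes $f_\alpha\colon Q_\alpha\to V^{\otimes w_\alpha}$ and $r_\alpha\colon V^{\otimes w_\alpha}\to Q_\alpha$ such that, with
\[
\iota_\alpha=\omega_{w_\alpha}\circ L(f_\alpha),\qquad\rho_\alpha=L(r_\alpha)\circ\eta_{w_\alpha},
\]
the composite
\[
\bigoplus_\alpha L(Q_\alpha)\xrightarrow{\ \iota\ }L(V)\xrightarrow{\ \rho\ }\bigoplus_\alpha L(Q_\alpha)
\]
is an equivalence in every weight.
\end{prop}

\begin{proof}
We arrange that $\rho_\alpha\iota_\alpha$ is the identity, and that $\rho_\alpha\iota_\gamma$ is null whenever $\alpha\ne\gamma$ and $w_\alpha\le w_\gamma$. In each weight $\rho\iota$ is then a finite unitriangular matrix.

By Lemma~\ref{wu}, these composites are maps of Lie algebras. So it is enough to impose the conditions on the restrictions $Q_\gamma\to\tL(Q_\alpha)$. They then hold for $L$, $\tL$ and $\fL$ alike.

Suppose that the maps have been chosen for all blocks of weight less than $w$, and let $\iota'$, $\rho'$ be formed from these blocks. Let $\widetilde C\subseteq\tL(V)_w$ and $C\subseteq\fL(V)_w$ be the kernels of $\rho'$. In both cases $\rho'\iota'$ is invertible, and $1-\iota'(\rho'\iota')^{-1}\rho'$ is a projection onto the kernel. These projections commute with the surjection $\tL(V)\to\fL(V)$. Hence $\widetilde C\to C$ is surjective, and
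\[
\fL(V)_w\cong C\oplus\bigoplus_{w_\gamma<w}\fL(Q_\gamma)_w.
\]
Comparing with Lemma~\ref{alg} and cancelling gives
\[
C\cong\Theta_w\oplus Q,\qquad Q=\bigoplus_{w_\alpha=w}Q_\alpha.
\]

Choose an embedding $e\colon Q\to C\subseteq V^{\otimes w}$. As $Q$ is projective, $e$ lifts to $\widetilde C$. It lifts further, along the surjection $\omega_w\colon V^{\otimes w}\to\tL(V)_w$, to a map $f\colon Q\to V^{\otimes w}$. Then $\beta_wf=e$. As $Q$ is injective, there is a map $r\colon V^{\otimes w}\to Q$ with $re=1$.

Take the $f_\alpha$ and $r_\alpha$ to be the components of $f$ and $r$. The conditions involving blocks of smaller weight hold because $\omega_wf$ lands in $\widetilde C$. Those among blocks of weight $w$ hold because $\eta_w\omega_w=L(\beta_w)$ and $r\beta_wf=1$.
\end{proof}

\section{Geometrical realisation}\label{geo}

Let $R$ be a connective $E_\infty$--ring with $\pi_1R=0$. Assume that $\pi_0R$ is a torsion free Noetherian local ring whose residue field $\F$ has characteristic $2$, and that each $\pi_iR$ is finitely generated over $\pi_0R$. The examples needed are $MU_{(2)}$ and the connective cover of Morava $E$--theory. In this section $q=2^r$ with $r\ge0$. The case $q=1$ will be important later.

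\subsubsection*{Filtered Moore modules}
We work with decreasingly filtered $R$--modules under Day convolution. Write $X(b)$ for the shift with $\Fil^aX(b)=\Fil^{a-b}X$. The unit $R$ has $\Fil^a=R$ for $a\le0$ and $\Fil^a=0$ for $a>0$. There is a canonical map $t\colon X\to X(1)$. Let
\[
M_q=\mathrm{cofibre}\big(qt\colon R\to R(1)\big).
\]
Its underlying module is $R/q$, with the top cell in filtration $0$ and the bottom cell in filtration $1$. Let $\mathcal C_q$ be the class of finite sums of objects $\Sigma^dM_q(b)$.

For $X\in\mathcal C_q$, the module $\pi_*(\pi_0R\otimes_R\gr X)$ is free over $\pi_0R$, and the first differential of the filtration is divisible by $q$. Dividing it by $q$ gives a differential $\delta$ on
\[
\mathsf H(X)=\pi_*(\F\otimes_R\gr X).
\]
Morphisms commute with $\delta$, and $\mathsf H(\Sigma^dM_q(b))$ is a block.

\begin{lem}\label{real}
The class $\mathcal C_q$ is closed under tensor products, on which $\delta$ acts as a derivation. For $X,X'\in\mathcal C_q$, every map $\mathsf H(X)\to\mathsf H(X')$ which preserves degree and filtration and commutes with $\delta$ is induced by a morphism $X\to X'$.
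\end{lem}

\begin{proof}
We have $\pi_1(R/q)=0$. So restriction to the bottom cell embeds $[M_q,M_q(1)]$ in $\pi_0(R/q)$. The map $qt\colon M_q\to M_q(1)$ restricts to $q=0$, and is therefore null. Thus
\[
M_q\otimes M_q\simeq M_q(1)\oplus\Sigma M_q.
\]
The first differential of a tensor product obeys the Leibniz rule.

For the second assertion, we may take $X$ and $X'$ to have one summand each. A nonzero map of blocks is either a scalar multiple of the identity, or it sends the top class to a multiple of the bottom class. These are realised by multiples of the identity and of
\[
\Sigma^dM_q(b)\longrightarrow\Sigma^{d+1}R(b)\longrightarrow\Sigma^{d+1}M_q(b-1),
\]
which is the pinch map followed by the inclusion of the bottom cell.
\end{proof}

\subsubsection*{The splitting}
Fix $m\ge1$ and put $N=\Sigma^mM_q$. Then $\mathsf H(N)=V$, and the integer $b$ of Section~\ref{lie} is the filtration. Let the top class of $Q_\alpha$ have bidegree $(w_\alpha,b_\alpha)$, so that $0\le b_\alpha<w_\alpha$. Put
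\[
N_\alpha=\Sigma^{m_\alpha}M_q(b_\alpha),\qquad m_\alpha=w_\alpha(m+1)-b_\alpha-1.
\]
Then $\mathsf H(N_\alpha)=Q_\alpha$.

\begin{prop}\label{fil}
There is a splitting of filtered $R$--modules
\[
L_k(N)\simeq U_k(m,q)\oplus\bigoplus_{w_\alpha\mid k}L_{k/w_\alpha}(N_\alpha).
\]
Let $K$ be $H\F$, or an $R$--algebra form of Morava $K$--theory. Then $\pi_*(K\otimes_R\gr^aU_k(m,q))$ has the same graded dimension as
\[
\begin{cases}
K_*L_k(S^{m+1})&\text{if }a=0,\\
K_*L_a(S^{2^i(m+1)-1})&\text{if }k=2^ia,\\
0&\text{otherwise.}
\end{cases}
\]
\end{prop}

\begin{proof}
By Lemma~\ref{real}, the maps $f_\alpha$ and $r_\alpha$ are induced by morphisms
\[
N_\alpha\to N^{\otimes w_\alpha}\quad\text{and}\quad N^{\otimes w_\alpha}\to N_\alpha.
\]
Define $\iota$ and $\rho$ by the formulas of Proposition~\ref{split}. The functor $\F\otimes_R\gr(-)$ is symmetric monoidal and preserves colimits, so it carries $\rho\iota$ to an equivalence.

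In each weight the filtrations are finite. Their quotients are bounded below, with finitely generated homotopy groups over $\pi_0R$. By Nakayama's lemma, $\rho\iota$ is itself an equivalence. Let $U_k(m,q)$ be the cofibre of $\iota$ in weight $k$.

For the dimensions, note that $\gr N$ and $\gr N_\alpha$ are free of rank two. By \eqref{HM}, $\gr L(N)$ is a sum of modules $R\wedge L(S^{w(m+1)-b})$, one for each basis element of $\fL(V)$ of bidegree $(w,b)$. The layer $L_j$ of such a summand has weight $jw$ and filtration $jb$. The same description holds for $\gr L(N_\alpha)$, with $\fL(Q_\alpha)$ in place of $\fL(V)$.

All the dimensions involved are finite, so they may be subtracted. By Lemma~\ref{alg}, what remains is the contribution of $\Theta$. Its basis elements $v$ and $\tau_i$ have bidegrees $(1,0)$ and $(2^i,1)$, which gives the list.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dec}]
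Take $R=MU_{(2)}$, $m=n-2$ and $n_\alpha=m_\alpha+2$. Suspend the splitting of Proposition~\ref{fil} once, and let $T_k(n)$ be the underlying module of $\Sigma U_k(m,q)$. By \eqref{AM} and Nakayama's lemma, $\gr^aU_k(m,q)$ is contractible unless $k$ is a power of $2$ and $a$ is either $0$ or a divisor of $k$. The remaining quotients are those listed in the theorem.
\end{proof}

\section{Application: the exponent problem}\label{exp}

Fix $h\ge1$. Let $E$ be Morava $E$--theory of height $h$ at the prime $2$, and let $R$ be its connective cover. Write
\[
\Lambda(X)=L_{K(h)}(E\otimes_RX),
\]
applied levelwise to filtered modules, and put $A=2^{h+1}$. If $(E/\mathfrak m)\otimes_RX=0$, then $\Lambda X=0$. Hence Proposition~\ref{fil} and \eqref{AM} give
\begin{equation}\label{narrow}
\gr^a\Lambda U_k(m,q)=0\qquad\text{unless }0\le a\le A.
\end{equation}
The range is independent of $k$ and $m$.

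Put $X_q=\Lambda L_k(\Sigma^mM_q)$. We have $L_j(Z(b))\simeq L_j(Z)(jb)$ for any filtered module $Z$. So Proposition~\ref{fil} and induction on $k$ show that
\begin{equation}\label{sum}
X_q\ \text{is a finite sum of objects }\Lambda U_{k'}(m',q)(b),\quad b\ge0.
\end{equation}

\subsubsection*{Comparison with the contractible Moore module}
There is a morphism $M_1\to M_q$ which has degree $1$ on the top cell and degree $q$ on the bottom cell. It induces $\varphi\colon X_1\to X_q$.

\begin{lem}\label{null}
The projection $X_1/\Fil^{2A+1}\to X_1/\Fil^{A+1}$ is null homotopic.
\end{lem}

\begin{proof}
The underlying module of $M_1$ is contractible. Hence so is that of $X_1$, and that of each summand $Z$ in \eqref{sum}. By \eqref{narrow}, $\gr Z$ is concentrated in an interval $[b,b+A]$. If $b\le A$, then $\Fil^{2A+1}Z=0$, so $Z/\Fil^{2A+1}$ is contractible. If $b>A$, then $Z/\Fil^{A+1}$ is contractible.
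\end{proof}

\begin{lem}\label{burn}
The cofibre of $\gr^a\varphi$ is annihilated by $(a!\,q^a)^2$.
\end{lem}

\begin{proof}
Both $\gr^aX_1$ and $\gr^aX_q$ are obtained by applying $\Lambda$ to
\[
R\wedge\big(\cL(k)\wedge(S^m)^{(a)}\wedge(S^{m+1})^{(k-a)}\big)_{h(\Sigma_a\times\Sigma_{k-a})}.
\]
The map $\gr^a\varphi$ is induced by the $a$-th smash power of the degree $q$ map. Thus it is the action of the element of the Burnside ring of $\Sigma_a$ represented by the set $\{1,\dots,q\}^a$.

The mark of this element at a subgroup $H$ is $q^{o(H)}$, where $o(H)$ is the number of orbits of $H$ on $a$ letters. Every integer-valued function on conjugacy classes of subgroups which is divisible by $a!$ is the mark function of an element of the Burnside ring. In particular there is an element with marks $a!\,q^{a-o(H)}$. It gives a map whose composites with $\gr^a\varphi$, in both orders, are multiplication by $a!\,q^a$. The assertion follows.
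\end{proof}

\begin{thm}\label{E}
Let $q=2^r$ with $r\ge1$, and put
\[
e(h,q)=\prod_{a=1}^{2^{h+2}}(a!\,q^a)^2.
\]
For all $k,m\ge1$, the integer $e(h,q)$ annihilates the identity map of $L_{K(h)}\big(E\wedge L_k(\Sigma^mS/q)\big)$.
\end{thm}

\begin{proof}
The spectrum in question underlies $X_q$. By \eqref{sum}, it suffices to treat $U=\Lambda U_k(m,q)$ for arbitrary $k$ and $m$. Let $\pi\colon X_q\to U$ be the filtered retraction, and consider
\[
X_1/\Fil^{2A+1}\xrightarrow{\ \varphi\ }X_q/\Fil^{2A+1}\xrightarrow{\ \pi\ }U/\Fil^{2A+1}.
\]
By \eqref{narrow}, we have $U=U/\Fil^{2A+1}=U/\Fil^{A+1}$. So the composite factors through $X_1/\Fil^{A+1}$, and it is null homotopic by Lemma~\ref{null}.

Therefore $\pi$ extends over the cofibre $C$ of the first map. As $\pi$ has a section, $U$ is a retract of $C$. The quotients in the filtration of $C$ are the cofibres of $\gr^a\varphi$ for $0\le a\le2A$, and the one with $a=0$ is contractible. By Lemma~\ref{burn}, $e(h,q)$ annihilates $C$, and hence $U$.
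\end{proof}

\subsubsection*{Descent to the sphere}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Y$ be as in the theorem, and put $e=e(h,2^r)$. By Landweber exactness, $E_*(Y)$ is a finite sum of shifts of the modules $E_*/2^i$, $1\le i\le r$. These have projective dimension one. So $E\wedge Y$ is the corresponding sum of shifts of the $E$--modules $E/2^i$. Since $E$ is periodic, all the shifts may be taken large and positive.

Such sums are closed under tensor products, because $2^j$ acts trivially on $E/2^i$ for $j\ge i$. Apply \eqref{HM}, and induct first on $k$ and then on the number of summands. This shows that $E\wedge D_k(Y)$ is a finite sum of suspensions of spectra $E\wedge L_j(\Sigma^mS/2^i)$ with $m\ge1$. By Theorem~\ref{E}, $e$ annihilates $L_{K(h)}(E\wedge D_k(Y))$.

Now work in the $K(h)$--local category. Write $D=L_{K(h)}D_k(Y)$, and let $I$ be the fibre of the unit map $S\to E$. By the theorem of Hopkins and Ravenel, $I^{\otimes\nu}\to S$ is null homotopic for some $\nu=\nu(h)$; see \cite[Chapter 8]{Ra2} and \cite[Section 10]{Ma}. The composite
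\[
D\xrightarrow{\ e\ }D\longrightarrow E\otimes D
\]
is null, so $e$ lifts to a map $D\to I\otimes D$. Iterating the lift shows that $e^\nu$ factors through $I^{\otimes\nu}\otimes D\to D$. Thus $e^\nu$ annihilates $D$, and this integer depends only on $h$ and $r$.

Finally, $D_k(Y)$ is rationally trivial. For any spectrum $Z$, the localization $L_{E(h)}Z$ is the homotopy pullback of
\[
L_{E(h-1)}Z\longrightarrow L_{E(h-1)}L_{K(h)}Z\longleftarrow L_{K(h)}Z.
\]
If $e'$ annihilates $L_{E(h-1)}Z$ and $e''$ annihilates $L_{K(h)}Z$, then $e'(e'')^2$ annihilates the pullback. Induction on $h$ gives a bound for $L_{E(h)}D_k(Y)$ which depends only on $h$ and $r$. Since all spectra are $2$--local, we may replace it by its $2$--primary part.
\end{proof}

\end{document}
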